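\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{question*}{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb RP}
\newcommand{\BPR}{BP_{\mathbb R}}
\newcommand{\HF}{H\underline{\mathbb F_2}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tqed}{\hfill$\triangleleft$}

\begin{document}

\title[The equivariant Hurewicz image at finite stages]{The $C_2$-equivariant Hurewicz image at finite stages of the Adams tower}
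\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Li, Lu, Ma, Wu, Xu, Yang and Zhang showed that $\frac{\theta}{\rho^s\tau^{n-1}}$ lies in the Hurewicz image of $\HF$ exactly when $S^{n-1}$ has $s$ independent vector fields. We refine this theorem by finding the lengths of the genuine $C_2$-equivariant Adams differentials on the other classes. With $j=v_2(n)$, we determine the length exactly for $s\ge 10j$, and to within one for every $s$.

We also prove their conjecture on the differentials $d_{k+1}$ involving $M(h_0^k)h_{j-k}$, where $M$ is the algebraic Mahowald invariant. It was posed for $j\gg k$. We show that these differentials are nonzero if and only if $k<2^{j-k-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hurewicz map of a ring spectrum records which stable maps between spheres are visible in its homology. Ordinary mod $2$ homology sees only maps of odd degree. In $C_2$-equivariant homotopy theory, where representation spheres are allowed, it sees much more, and the classes that it sees are the permanent cycles on the $0$-line of the genuine equivariant Adams spectral sequence. For any other class, the length of its differential measures how close it comes to being spherical.

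The negative cone of $\pi^{C_2}_\star\HF$ has a basis consisting of the classes
\[
\theta_{n,s}=\frac{\theta}{\rho^s\tau^{n-1}},\qquad n\ge1,\ s\ge0,
\]
of stem $s$ and weight $n+s+1$ \cite{HK}. Let $I_{C_2}$ be the fiber of the unit $S^0\to\HF$. Define $r(n,s)$ to be the supremum of the $r$ for which $\theta_{n,s}$ is in the image of
\[
\pi^{C_2}_\star\bigl(S^0/I_{C_2}^{\wedge r}\bigr)\longrightarrow\pi_\star^{C_2}\HF .
\]
If $r(n,s)$ is finite, it is the length of the Adams differential supported by $\theta_{n,s}$.

\begin{question*}
What is $r(n,s)$? Equivalently, what is the Hurewicz image in the negative cone at each finite stage of the Adams tower? \tqed
\end{question*}

Throughout, $j=v_2(n)$. Writing $j=4a+b$ with $0\le b\le3$, the Radon--Hurwitz number is $\psi(n)=8a+2^b$. Guo--Li--Lu--Ma--Wu--Xu--Yang--Zhang \cite[Theorems A, 3.1 and 1.4]{GLL} proved that
\begin{equation}\label{eq:known}
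\begin{gathered}
r(n,s)=\infty\iff s<\psi(n),\qquad r(n,s)=1\iff s\ge2^j,\\
r(n,\psi(n))=j-1\quad\text{for }j\ge5 .
\end{gathered}
\end{equation}
The first statement is their Hurewicz theorem, which rests on Adams' solution of the vector field problem \cite{AdamsVF}. A Borel version appears in work of Balderrama--Culver--Quigley \cite{BCQ}, and Adams--Bhattacharya--Bhattacherjee--Waugh \cite{ABBW} have since given a proof without spectral sequences. For $\psi(n)<s<2^j$, the paper \cite{GLL} computes some $d_2$-differentials and a $d_3$-differential, and conjectures a general family.

The answer involves the algebraic Mahowald invariants $M(h_0^k)$ \cite{MR}. Their stems $s(k)$ and motivic coweights $c(k)$ are as follows.
\[
\begin{array}{c|cccc}
k&4a+1&4a+2&4a+3&4a+4\\\hline
M(h_0^k)&P^ah_1&h_1P^ah_1&h_1^2P^ah_1&P^a(h_0^3h_3)\\
s(k)&8a+1&8a+2&8a+3&8a+7\\
c(k)&4a&4a&4a&4a+3
\end{array}
\]
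Our first main result treats the whole interval left between the two ends of \eqref{eq:known}.

\begin{thmx}\label{thmA}
Suppose that $\psi(n)\le s<2^j$.
\begin{enumerate}
\item If $s\ge10j$, then
\[
r(n,s)=1+\min\{k\ge1 : 2^{j-k}+s(k)\le s\}.
\]
\item In all cases, $r(n,s)$ differs by at most one from $1+\min\{k\ge1:2^{j-k}+2k\le s\}$. \tqed
\end{enumerate}
\end{thmx}

Our second main result gives the target at each point where the formula in part (1) jumps.

\begin{thmx}\label{thmB}
Let $1\le k<j$ and $m=j-k$. The class $\theta_{n,2^m+s(k)}$ supports a nontrivial $d_{k+1}$-differential if and only if $k<2^{m-2}$. In that case
\[
d_{k+1}\Bigl(\frac{\theta}{\rho^{2^m+s(k)}\tau^{n-1}}\Bigr)=\frac{\theta}{\tau^{\,n+2^{m-1}+c(k)-1}}\,M(h_0^k)\,h_m .\tag*{$\triangleleft$}
\]
\end{thmx}

We make three comments on these results.
\begin{enumerate}
\item The case $n=2^j$ and $j\gg k$ of Theorem \ref{thmB} is Conjecture 1.5 of \cite{GLL}. Theorem \ref{thmB} proves it for every $n$ and finds its exact range of validity.
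\item The nonvanishing in Theorem \ref{thmB} does not use \eqref{eq:known}. It therefore gives a new proof that differentials of every length occur on the $0$-line \cite[Theorem B]{GLL}.
\item For fixed $n$, there are $2^j-\psi(n)$ classes that reach the $E_2$-page and then die. Theorem \ref{thmA} gives the exact length for all but at most $8j$ of them. For the rest, which have $\psi(n)<s<10j$, we do not obtain the exact length in general.
\end{enumerate}

\subsection{The lengths of the differentials}
The function $r(n,s)$ is nonincreasing in $s$, so the Question asks for the first $s$ at which it is at most $k+1$. Both main theorems come from the following bounds.

\begin{theorem}[Theorems \ref{thm:lower} and \ref{thm:detect}, Proposition \ref{prop:K}]\label{thm:bounds}
Let $1\le k<j$ and $m=j-k$.
\begin{enumerate}
\item If $s<2^m+s(k)$, then $r(n,s)\ge k+2$.
\item We have $r(n,2^m+s(k))\le k+1$ if and only if $k<2^{m-2}$.
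\item If $m\ge2$ and $s\ge2^{m+1}+2k-2$, then $r(n,s)\le k+1$. \tqed
\end{enumerate}
\end{theorem}

\begin{ex}
For $j=12$, the condition $k<2^{m-2}$ means $k\le7$, and we obtain the following values.
\[
\begin{array}{c|ccccccc}
r(n,s)&8&7&6&5&4&3&2\\\hline
\text{smallest }s&43&74&137&263&515&1026&2049\\
\text{largest }s&73&136&262&514&1025&2048&4095
\end{array}
\]
Since $\psi(n)=25$, this and \eqref{eq:known} leave only $26\le s\le42$, where we know the length to within one. \tqed
\end{ex}

\subsection{The method}
By the comparison of Ma \cite{Ma}, the class $\theta_{n,s}$ behaves like the Thom class $U$ of $n$ copies of the tautological line bundle over $\RP^s$. We place the obstruction to its survival in a spectrum of units, where it is additive in $n$. The truncated logarithm of Mathew--Stojanoska \cite{MS} then gives $d_{k+1}(U)=h_0^kh_mx^{2^m}U$, and Adams' vanishing line gives the lower bounds on $r(n,s)$. Estimates of a similar shape for the Adams filtration of the $J$-homomorphism on skeleta are due to Stolz \cite{Stolz} and Burklund--Hahn--Senger \cite{BHS}.

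The main difficulty is to show that the target is not killed by a shorter differential. We never compute the relevant classical $\Ext$-groups. Instead, we show that $U$ has no lift to $BP$-cohomology that is primitive modulo high Adams filtration. This uses the comparison of filtrations behind the algebraic Novikov spectral sequence \cite{Miller}, and the algebra is related to Andrews' work at odd primes \cite{Andrews}. When $k\equiv2,3\pmod4$, the spectrum $BP$ is not enough, and we use a three-layer approximation to the homotopy fixed points of Real Brown--Peterson theory.

\subsection{Notation}
All spectra are $2$-complete.
\begin{itemize}
\item $H$: the classical spectrum $H\F_2$;
\item $\Ext^{d,f}(Y)$: the classical Adams $E_2$-page of $Y$ in stem $d$ and filtration $f$;
\item $F^f$: the Adams filtration on homotopy groups;
\item $DX$: the Spanier--Whitehead dual of a pointed finite complex $X$;
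\item $\lambda$: the tautological real line bundle over $\RP^\infty$;
\item $x$ and $y$: the Euler classes of $\lambda$ in $H$ and of $\lambda\otimes\mathbb C$ in $BP$;
\item $\sigma$: the sign representation of $C_2$;
\item $v_2$: the $2$-adic valuation, when applied to a number.
\end{itemize}

\subsection{Organization}
Section \ref{sec:prelim} translates the Question into one about Thom classes. Section \ref{sec:units} identifies the differentials and proves the lower bounds. Section \ref{sec:alg} contains the algebra needed in Section \ref{sec:detect}, where we prove that the differentials are nonzero. Section \ref{sec:rest} treats the remaining range and deduces Theorems \ref{thmA} and \ref{thmB}.

\section{Preliminaries on Thom classes}\label{sec:prelim}

Fix $n$ and put $Z_s=\Sigma^nD\RP_n^{n+s}$. This spectrum has one cell in each dimension from $-s$ to $0$. Its homology has basis $x^iU$ for $0\le i\le s$, with coaction
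\[
x\mapsto x+\xi_1x^2+\xi_2x^4+\cdots,\qquad U\mapsto(1+\xi_1x+\xi_2x^3+\cdots)^nU .
\]
The next statement is essentially \cite[Proposition 3.2]{GLL}, which is deduced there from \cite{Ma}. We give a direct proof that also tracks targets.

\begin{prop}\label{prop:compare}
The number $r(n,s)$ is the length of the differential on $U$ in the Adams spectral sequence of $Z_s$. If the target on $U$ is $z\,x^sU$ with $z\in\Ext(S^0)$, then the target on $\theta_{n,s}$ is the transfer of $z$.
\end{prop}

\begin{proof}
Let $w=n+s+1$, and let $I$ be the fiber of $S^0\to H$. The inflation of $I$ maps to $I_{C_2}$ by an underlying equivalence. Isotropy separation therefore gives cofiber sequences
\[
\RP^\infty_{-w}\wedge I^{\wedge f}\to\bigl(S^{-w\sigma}\wedge I_{C_2}^{\wedge f}\bigr)^{C_2}\to\bigl(\Phi^{C_2}I_{C_2}\bigr)^{\wedge f},
\]
and likewise for the layers of the Adams towers. The last term is connective. So the classical exact couple of $\RP^\infty_{-w}$ agrees with the equivariant one of weight $w$ in coweights at most $-2$. The class $\theta_{n,s}$ corresponds to the generator of $H_{-n-1}\RP^\infty_{-w}$, and the bottom cell corresponds to the transfer.

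By duality \cite{AtiyahThom}, $\Sigma^{-n-1}Z_s$ is the skeleton $\RP_{-w}^{-n-1}$. Its inclusion is onto on $\Ext$ in stem $-n-1$ and bijective in stem $-n-2$. By induction on the page, it identifies the boundaries in stem $-n-2$, so it preserves the length and the target of the differential.
\end{proof}

On coefficients, the image of the transfer is spanned by the classes $\theta/\tau^b$. Accordingly, the transfer of $z$ is the class usually written $\frac{\theta}{\tau^b}z$, with $b$ determined by the weight \cite{GI}.

For a spectrum $Y$, put
\[
\Gamma^iY=\Tot\tau_{\ge i}(H^{\wedge\bullet+1}\wedge Y),\qquad\Gamma^{[a,b]}Y=\Gamma^aY/\Gamma^{b+1}Y,\qquad\pi_d^{[k]}Y=\pi_d\Gamma^{[0,k]}Y .
\]
We use the following standard facts, for $Y$ bounded below and of finite type; see \cite{Levine,Pst}.
\begin{itemize}
\item We have $\pi_d\Gamma^{[i,i]}Y=\Ext^{d,i-d}(Y)$, and the filtered spectrum $\Gamma^*Y$ gives the Adams spectral sequence from $E_2$ on. The image of $\pi_d\Gamma^iY$ in $\pi_dY$ is $F^{i-d}$, and $\pi_0\Gamma^0Y=\pi_0Y$.
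\item The functor $\Gamma^*$ is lax monoidal. It preserves cofiber sequences that are short exact in homology.
\item If $\Ext(Y)$ lies in even stems, then $\pi_d\Gamma^{[a,b]}Y=F^{a-d}\pi_dY/F^{b+1-d}\pi_dY$.
\end{itemize}
Using the projection $Z_s\to S^0$ to the top cell, we get for $k\ge0$
\begin{equation}\label{eq:criterion}
r(n,s)\ge k+2\iff 1\in\pi_0^{[k]}S^0=\Z/2^{k+1}\text{ lifts to }\pi_0^{[k]}Z_s .
\end{equation}
The maps $Z_{s+1}\to Z_s$ show that $r(n,s)$ is nonincreasing in $s$.

Adams' vanishing and periodicity theorems \cite{AdamsPer} say that, for $f\ge1$,
\begin{equation}\label{eq:edge}
\Ext^{d,f}(S^0)=0\ \text{ for }0<d<s(f),\qquad\Ext^{s(f),f}(S^0)=\F_2\{M(h_0^f)\}.
\end{equation}

\begin{lemma}\label{lem:vanish}
Let $e\ge1$, and let $Y$ be a finite spectrum with no cells below dimension $-t$. Suppose that either
\begin{enumerate}
\item $t<s(e)$ and the $Sq^1$-homology of $H_*Y$ vanishes in degree $0$, or
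\item $e=4$, $t=7$ and the $Sq^1$-homology of $H_*Y$ vanishes in all degrees.
\end{enumerate}
Then $\Ext^{0,f}(Y)=0$ for all $f\ge e$. Consequently $\pi_0\Gamma^eY=0$.
\end{lemma}

\begin{proof}
Use the algebraic Atiyah--Hirzebruch spectral sequence, whose $d_1$ is given by $Sq^1$ and $h_0$. The classes $h_0^f$ on the $0$-cells contribute nothing to its $E_2$-page. In case (1), the negative cells contribute nothing, by \eqref{eq:edge}. In case (2), they contribute only $h_0^3h_3$ on the bottom cells, and this is hit by $d_1$ of $h_0^2h_3$ on the next cells.
\end{proof}

\section{Lower bounds from spectra of units}\label{sec:units}

In this section, we compute the differential on $U$ and show where it vanishes.

\subsection{The obstruction class}
For a connected pointed finite complex $X$, define
\[
G^\bullet(X)=\tau_{\ge0}F\bigl(\Sigma^\infty X,\,gl_1(H^{\wedge\bullet+1})\bigr),\qquad\cG^{[a,b]}(X)=\Tot\tau_{[a,b]}G^\bullet(X).
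\]
For $i\ge1$ we have $\pi_iG^\bullet(X)=\pi_i(H^{\wedge\bullet+1}\wedge DX)$, whereas $\pi_0G^\bullet(X)$ is the multiplicative group $1+\pi_0(H^{\wedge\bullet+1}\wedge DX)$.

A real vector bundle $V$ over $X$ gives compatible maps $X\to BGL_1(H^{\wedge\bullet+1})$. They are levelwise null, since $BGL_1(H)$ is contractible. Hence they define a class
\[
J(V)\in\pi_{-1}\Tot G^\bullet(X),
\]
which is natural in $X$ and additive in $V$. We also write $J(V)$ for its images in the truncations.

\begin{lemma}\label{lem:obstruction}
Let $X=\RP^s$.
\begin{enumerate}
\item We have $r(n,s)\ge k+2$ if and only if $J(n\lambda)=0$ in $\pi_{-1}\cG^{[0,k]}(X)$.
\item Let $k\ge1$. Suppose that $J(n\lambda)\in\pi_{-1}\cG^{[0,k]}(X)$ is the image of a class $z\in\pi_{-1}\cG^{[k,k]}(X)=\Ext^{-1,k+1}(DX)$. Then $U$ survives to $E_{k+1}$, and $d_{k+1}(U)=zU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cT^p$ be the fiber over $1$ of $\Omega^\infty(H^{\wedge p+1}\wedge Z_s)\to\Omega^\infty H^{\wedge p+1}$. This is the space of normalized Thom classes, so it is the space of nullhomotopies of $X\to BGL_1(H^{\wedge p+1})$ \cite{ABGHR}. Therefore $\Tot\tau_{\le k}\cT^\bullet$ is the space of nullhomotopies of $J(n\lambda)$ in $\cG^{[0,k]}(X)$. The map defining $\cT^p$ is onto on homotopy groups, so $\Tot\tau_{\le k}\cT^\bullet$ is also the space of lifts of $1$ to $\Gamma^{[0,k]}Z_s$. Now (1) follows from \eqref{eq:criterion}.

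In (2), the class $z$ comes from a nullhomotopy in $\cG^{[0,k-1]}(X)$, that is, from a point of $\Tot\tau_{\le k-1}\cT^\bullet$. The obstruction to lifting this point one more stage lies in $H^{k+1}(\pi_k\cT^\bullet)$ and depends only on the cosimplicial space $\cT^\bullet$ \cite{Bousfield}. Computed through the action of $G^\bullet(X)$, which induces multiplication by $U$ on $\pi_k$, it is $zU$. Computed in $H^{\wedge\bullet+1}\wedge Z_s$, it represents $d_{k+1}(U)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $a\ge2$. For pointed complexes $P$ with cells in dimensions between $a$ and $b$, and for $b+i\le2a-1$, there is a natural equivalence
\[
\tau_{[0,i]}G^\bullet(P)\simeq\tau_{[0,i]}(H^{\wedge\bullet+1}\wedge DP)
\]
inducing the standard identification of homotopy groups.
\end{lemma}

\begin{proof}
For any spectrum $Y$, the truncation $\tau_{[0,i]}F(P,Y)$ depends only on $\tau_{[a,2a-1]}Y$. For an $E_\infty$-ring $R$, the standard equivalence between the identity components of $GL_1R$ and $\Omega^\infty R$ deloops to a functorial equivalence $\tau_{[a,2a-1]}gl_1R\simeq\tau_{[a,2a-1]}R$ \cite[Section 5]{MS}.
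\end{proof}

\subsection{Multiplication by $2$}
Let $Y$ be a connective spectrum whose homotopy groups are killed by $2$. The space of maps $\tau_{\ge i}Y\to\Sigma^iH\pi_iY$ is discrete. Hence the space of lifts of $2\colon\tau_{\ge i}Y\to\tau_{\ge i}Y$ to $\tau_{\ge i+1}Y$ is contractible. These lifts are therefore coherently natural in $Y$ and $i$, and they induce natural maps
\[
\tilde2\colon\tau_{[a,b]}Y\to\tau_{[a+1,b+1]}Y
\]
that depend only on $\tau_{\le b+1}Y$. By uniqueness, the resulting operation on $\Gamma^{[a,b]}$ is multiplication by the class $\tilde2\in\pi_0\Gamma^1S^0$ that lifts $2$. On $\Ext$ it is multiplication by $h_0$.

If $a\le b<2a$, products vanish on $\RP_a^b$, so all homotopy groups of $G^\bullet(\RP_a^b)$ are killed by $2$.

\begin{lemma}\label{lem:double}
Let $X=\RP^b$ and $P=\RP_a^b$, where $a\le b<2a$. Suppose that $J(V)\in\pi_{-1}\cG^{[0,k]}(X)$ is the image of $\beta\in\pi_{-1}\cG^{[0,k]}(P)$. Then $J(2^eV)\in\pi_{-1}\cG^{[0,k+e]}(X)$ is the image of $\tilde2^e\beta\in\pi_{-1}\cG^{[e,k+e]}(P)$.

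Such a $\beta$ exists whenever $J(V)$ vanishes in $\pi_{-1}\cG^{[0,k]}(\RP^{a-1})$.
\end{lemma}

\begin{proof}
The sequence $G^\bullet(P)\to G^\bullet(X)\to G^\bullet(\RP^{a-1})$ is short exact on homotopy groups. So all its truncations are cofiber sequences, which proves the last statement.

Let $Y^\bullet$ be the pullback of $G^\bullet(X)\to\tau_{[0,k]}G^\bullet(X)\leftarrow\tau_{[0,k]}G^\bullet(P)$. Its homotopy groups are those of $G^\bullet(P)$ in degrees at most $k$, and those of $G^\bullet(X)$ above. They are all killed by $2$. The pair $(J(V),\beta)$ lifts to $\pi_{-1}\Tot Y^\bullet$. Multiplication by $2^e$, followed by truncation, factors as
\[
Y^\bullet\to\tau_{[0,k]}Y^\bullet\xrightarrow{\ \tilde2^e\ }\tau_{[e,k+e]}Y^\bullet\to\tau_{[0,k+e]}Y^\bullet .
\]
The map $G^\bullet(P)\to Y^\bullet$ is an equivalence on $\tau_{[0,k]}$ and commutes with $\tilde2$. The lemma follows by mapping $Y^\bullet$ to $G^\bullet(X)$.
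\end{proof}

\begin{prop}\label{prop:formula}
Let $j=m+k$ with $m\ge2$ and $k\ge1$. If $2^m\le s\le2^{m+1}-k-1$, then $U\in\Ext(Z_s)$ survives to $E_{k+1}$, and
\[
d_{k+1}(U)=h_0^kh_m\,x^{2^m}U .
\]
\end{prop}

\begin{proof}
Let $V=(n/2^k)\lambda$. In $\pi_{-1}\cG^{[0,0]}(\RP^s)=H^1(\pi_0G^\bullet(\RP^s))$, the class $J(V)$ is represented by the cocycle
\[
(1+\xi_1x+\xi_2x^3+\cdots)^{n/2^k}=1+\xi_1^{2^m}x^{2^m}.
\]
So it is the image of $\beta=h_mx^{2^m}$ on $\RP_{2^m}^s$. Since $s+k\le2^{m+1}-1$, Lemma \ref{lem:linear} identifies $\tilde2^k\beta$ with $h_0^kh_mx^{2^m}$. Apply Lemmas \ref{lem:double} and \ref{lem:obstruction}(2).
\end{proof}

For large $k$ we must leave the range $s<2^{m+1}$. We do so in short steps.

\begin{prop}\label{prop:step}
Let $k\ge0$ and $a\ge k+14$, and suppose that $r(n,a-1)\ge k+2$. Then
\[
r(2^en,\,a+s(e)-1)\ge k+e+2\qquad\text{for }1\le e\le4 .
\]
If $a$ is odd, then moreover $r(16n,a+7)\ge k+6$.
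\end{prop}

\begin{proof}
Put $s=a+s(e)-1$, or put $e=4$ and $s=a+7$ for the last statement. Let $b$ be the even number in $\{s,s+1\}$, so that $b\le a+7$. Let $P=\RP_a^b$ and $P'=\RP_{a-1}^s$, and let $p\colon P'\to P$ be the evident map.

By Lemma \ref{lem:double}, the class $J(2^en\lambda)\in\pi_{-1}\cG^{[0,k+e]}(\RP^s)$ is the image of $p^*\tilde2^e\beta$ for some $\beta\in\pi_{-1}\cG^{[0,k]}(P)$. Since $b+k+e\le2(a-1)-1$, Lemma \ref{lem:linear} applies to both $P$ and $P'$. It identifies $p^*\tilde2^e$ with the action of
\[
\tilde2^e\,p\in\pi_0\Gamma^e(DP'\wedge P).
\]
The bottom cell of $DP'\wedge P$ has dimension $a-s$. If $a$ is odd, then $P$ has no $Sq^1$-homology. If $a$ is even, then the $Sq^1$-homology of $DP'\wedge P$ is zero for even $s$, and lies in degree $a-s\ne0$ for odd $s$. In every case the displayed group is zero by Lemma \ref{lem:vanish}. Now use Lemma \ref{lem:obstruction}(1).
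\end{proof}

\subsection{The case $k\ge2^{m-2}$}
The bound on $k$ in Theorem \ref{thmB} is forced by the following relation.

\begin{lemma}\label{lem:relation}
For $m\ge2$ and $K=2^{m-2}$, we have $h_0^Kh_mx^{2^m}=0$ in $\Ext(D\RP^{2^{m+1}-1})$.
\end{lemma}

\begin{proof}
It suffices to work in $\Ext$ of the comodule algebra $R_m=\F_2[x]/x^{2^{m+1}}$. In $R_2$, the coboundary of $x^3$ is $\xi_1x^4+\xi_1^2x^5+(\xi_1^3+\xi_2)x^6$. So $h_0x^4$ comes from the subcomodule spanned by $x^5$ and $x^6$. Its product with $h_2$ is zero, because $\Ext^{4,2}(S^0)=\Ext^{5,2}(S^0)=0$.

For the inductive step, write $R_m=R_{m+1}/\mathfrak a$, where $\mathfrak a^2=0$. We first extend the algebraic Steenrod operations \cite{May} to operations
\[
Sq^i\colon\Ext(R_m)\to\Ext(R_{m+1})
\]
that raise filtration by $i$ and double internal degree. The functor $T(B)=(B\otimes B)^{tC_2}$ on bounded complexes of comodules is exact and lax monoidal, as in \cite[Section III.1]{NS}. We have $T(\F_2)=\F_2((\nu))$, with $\nu$ of cohomological degree $1$. Multiplication gives a map $T(R_{m+1})\to R_{m+1}((\nu))$ that is strictly zero on $T(\mathfrak a)$. By exactness it extends to a $T(\F_2)$-linear map $T(R_m)\to R_{m+1}((\nu))$. For $z\colon\F_2\to R_m[f]$, define $\Sq(z)=\sum_i Sq^i(z)\nu^{-i}$ to be the composite
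\[
\F_2\to T(\F_2)\xrightarrow{T(z)}T(R_m)[f]\to R_{m+1}((\nu))[f].
\]
Then $\Sq(0)=0$, and $\Sq(z'z)=\Sq(z')\Sq(z)$ for $z'\in\Ext(S^0)$, with the usual operations on $z'$.

Put $\omega=x^{2^m}$ and $z=h_m\omega$. The ideal spanned by $\omega,\omega^2,\omega^3$ in the subalgebra generated by $\omega$ has square spanned by the primitives $\omega^2,\omega^3$. Applying the construction to this ideal gives
\[
Sq^i(z)=Sq^i(h_m)\,\omega^2+c_i\,\omega^3,
\]
where $c_i\in\Ext(S^0)$ has filtration $i+1$ and internal degree $3\cdot2^m$. In particular, $c_0=0$. Since $\Sq(h_0^K)=h_1^K+h_0^{2K}\nu^{-K}$, the inductive hypothesis gives
\[
0=Sq^K(h_0^Kz)=h_0^{2K}h_{m+1}x^{2^{m+1}}+h_1^K\,Sq^K(z).
\]
The last term is zero. For $m=2$, use $h_1h_2=0$ and $\Ext^{10,2}(S^0)=0$. For $m=3$, use $Sq^2(h_3)=0$, $\Ext^{21,3}(S^0)=\F_2\{h_3^3\}$ and $h_1h_3^3=0$. For $m\ge4$, use $h_1^4=0$.
\end{proof}

\begin{theorem}\label{thm:lower}
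Let $1\le k<j$ and $m=j-k$. Then $r(n,2^m+s(k)-1)\ge k+2$. If $k\ge2^{m-2}$, then also $r(n,2^m+s(k))\ge k+2$.
\end{theorem}

\begin{proof}
If $m\le3$, then $2^m+s(k)\le\psi(n)$, and the inequality is strict for $m\le2$. If $m=3$ and $k\ge2$, then $r(n,\psi(n))=j-1=k+2$. So these cases follow from \eqref{eq:known}.

Fix $m\ge4$. Let $S(k,a)$ be the statement that $r(n,a-1)\ge k+2$ whenever $v_2(n)=m+k$. Every pair used below has $a\ge16+k$, so Proposition \ref{prop:step} applies to it.

The statement $S(0,2^m)$ holds because $U$ is primitive in that range. It implies $S(k,2^m+s(k))$ for $1\le k\le4$. When $k\not\equiv2\pmod4$, the number $2^m+s(k)$ is odd, so we may increase $k$ by $4$ and $a$ by $8$. When $k\equiv2\pmod4$, use the case $k-1$ and $e=1$. This proves the first claim.

Now let $K=2^{m-2}$. Since $2^m+2K\le2^{m+1}-K-1$, Proposition \ref{prop:formula} and Lemma \ref{lem:relation} give $S(K,2^m+2K+1)$. Steps of size $4$ give $S(k,2^m+2k+1)$ for all $k\ge K$ divisible by $4$. For these $k$ we have $2k>s(k)$, and $2k+s(e)=s(k+e)$ for $e=1,2,3$. One further step proves the second claim.
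\end{proof}

\section{The graded cobar complex of $BP$}\label{sec:alg}

In this section, we compute the small part of the algebraic Novikov $E_1$-page that we need.

The Adams filtration on $BP_*$ is the $(2,v_1,v_2,\dots)$-adic filtration. The associated graded rings of $BP_*$ and $BP_*BP$ are $Q=\F_2[q_0,q_1,\dots]$ and $Q\otimes\cP$, where $\cP=\F_2[t_1,t_2,\dots]$ and $|q_i|=|t_i|=2(2^i-1)$ \cite{Miller,Ravenel}. Let $Q^f$ be the part of filtration $f$, which is spanned by products of $f$ of the $q_i$. In terms of the additive series
\[
q(y)=\sum_{i\ge0}q_iy^{2^i},\qquad t(y)=y+\sum_{i\ge1}t_iy^{2^i},
\]
the right unit $\eta_R$ replaces $q$ by $q\circ t$. We write $d=\eta_R-\eta_L$.

\begin{lemma}\label{lem:Q}
\leavevmode
\begin{enumerate}
\item The primitives of $Q/q_0$ are $\F_2[q_1]$.
\item If $2k<L$, there is no $g\in Q/q_0$ of filtration $k$ with $dg=q_1^kt_1^L$.
\item For $i>0$, the group $H^1(\cP;Q^f)$ vanishes in degree $2i$ if $f<i-2^{v_2(i)+1}$.
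\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over $\overline{\F}_2$, every series $q$ with $q_0=0$ and $q_1\ne0$ has the form $(q_1y^2)\circ t$. So a primitive takes the same value at $q$ as at $q_1y^2$, and is a polynomial in $q_1$.

(2) Specialize to $q=y^2$ and $t=y+t_1y^2$, so that $q\circ t=y^2+t_1^2y^4$. Then $dg$ becomes a polynomial of degree at most $2k$ in $t_1$.

(3) The comodule $q_0^{-1}Q\cong\F_2[q_0^{\pm1}]\otimes\cP$ is extended. So a cocycle that is not a coboundary has the form $q_0^{-e}dg$, where $e\ge1$ and $g\in Q^{f+e}$ is not divisible by $q_0$. By (1), $g\equiv q_1^i\pmod{q_0}$, and hence $f+e=i$. For degree reasons, $q_1^i$ is the only monomial of $g$ that involves just $q_0$ and $q_1$. Specialize to
\[
q=q_0y+y^2,\qquad t=y+q_0\sum_{l\ge1}y^{2^l},\qquad q\circ t=q_0y+(1+q_0^2)y^2 .
\]
Then $dg$ becomes $(1+q_0^2)^i-1$, which must be divisible by $q_0^e$. Thus $e\le2^{v_2(i)+1}$.
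\end{proof}

The group $\cM=\Ext(BP\wedge D\RP^{2N})$ is built from $N$ copies of $Q/q_0$ and lies in even stems. It is the associated graded of $\widetilde{BP}{}^*(\RP^{2N})$, namely the ideal generated by $y$ in $Q[y]/(q(y),y^{N+1})$. It has a basis of monomials $y^iq_1^{e_1}q_2^{e_2}\cdots$ with $1\le i\le N$, and $\eta_R(y)=y+t_1y^2+\cdots$. The element $q_0$ acts on it as
\[
\kappa=q_1y+q_2y^3+q_3y^7+\cdots .
\]
The reduced transfer $\Sigma^\infty\RP^\infty\to S^0$ has image $[2](y)/y-2$ in $BP$-cohomology \cite{Quillen}. Its $2^{f-1}$-fold multiple has leading term $q_0^{f-1}\kappa=\kappa^f$. So \emph{every $\kappa^f$ is the leading term of a stable cohomotopy class}.

We grade $\cM$ homologically, so that degree $2$ corresponds to $\widetilde{BP}{}^{-2}(\RP^{2N})$. In degrees $0$ and $2$, its filtration $0$ part is zero.

\begin{lemma}\label{lem:M}
Let $2k<L$ and $k<N$. Let $g\in\cM$ have filtration $f$, with $1\le f\le k$, and degree $0$ or $2$.
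\begin{enumerate}
\item If $dg=0$, then $g\in\F_2\{\kappa^f\}$ in degree $0$, and $g=0$ in degree $2$.
\item If $f=k$, then $dg\ne q_1^kt_1^Ly^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $dg$ is a multiple of $y^N$, and let $y^i$ be the lowest power of $y$ that occurs in $g$. If $i<N$ or $dg=0$, then its coefficient is primitive in $Q/q_0$. By Lemma \ref{lem:Q}(1), the coefficient is $q_1^f$. Hence $i=f$ in degree $0$, and $i=f-1$ in degree $2$. In degree $0$, we remove this term by subtracting the primitive $\kappa^f$.

In degree $2$, this term cannot occur. Indeed, $g$ has no $y^f$-term, because $Q/q_0$ has no element of filtration $f$ and degree $2f+2$. Since $\eta_R(q_1)=q_1+q_0t_1$ and $q_0$ acts as $\kappa$, we find
\[
\eta_R(g)\equiv q_1^fy^{f-1}(1+t_1y)^{2f-1}\pmod{y^{f+1}}.
\]
So $dg$ contains $q_1^ft_1y^f$, which is impossible as $f<N$.

This proves (1). It also reduces (2) to the case $g=g'y^N$ with $g'\in Q/q_0$, where Lemma \ref{lem:Q}(2) applies.
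\end{proof}

\section{Detection in Real Brown--Peterson theory}\label{sec:detect}

In this section, we show that the differential of Proposition \ref{prop:formula} is nonzero at $s=2^m+s(k)$ when $k<2^{m-2}$.

Let $\BPR$ be the Real Brown--Peterson spectrum \cite{HK}, regarded as a Borel $C_2$-spectrum. Let $W=S(3\sigma)$ be the $2$-sphere with the antipodal action. For a Borel $C_2$-spectrum $Y$, put $Y^W=F(W_+,Y)^{hC_2}$. The groups $\pi_*Y$ below are the underlying homotopy groups.

\begin{lemma}\label{lem:layers}
Let $Y=Y_0\wedge X$, where $Y_0=\Sigma^{i(1+\sigma)}\BPR^{\wedge p+1}$ and $X$ has trivial action. Suppose that $X=D\RP^{2N}$, or that $X=S^{-2N}$ with $N$ even. Then $\pi_0^{[k]}Y^W=\pi_0Y^W/F^{k+1}$, and for $0\le k\le\infty$ there are natural short exact sequences
\[
0\to\pi_2Y/F^{k+1}\to\pi_0^{[k]}Y^W\to\pi_0Y/F^{k+1}\to0 .
\]
If $X=S^{-2N}$, then also $\pi_{-1}^{[k]}Y^W=0$.
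\end{lemma}

\begin{proof}
The cells of $W/C_2=\RP^2$ filter $Y^W$ with quotients $Y$, $\Sigma^{-1}Y$ and $\Sigma^{-2}Y$. The connecting maps are $1-\gamma$ and $1+\gamma$, where $\gamma$ generates $C_2$. The mod $2$ homology of $Y_0$ is even and has trivial action. So this filtration is exact in homology for $Y_0$, hence for $Y$, and $\Gamma^{[0,k]}$ preserves it.

The group $\pi_{2d}Y_0$ is generated by restrictions of equivariant maps from $S^{d(1+\sigma)}$, and $y$ lifts to the Real Euler class of $\lambda\otimes\mathbb C$. It follows that $\gamma$ acts on $\pi_{2d}Y$ by $(-1)^d$. The connecting maps are therefore induced by
\[
\pi_0Y\xrightarrow{\,0\,}\pi_0Y\xrightarrow{\,2\,}\pi_0Y,\qquad\pi_2Y\xrightarrow{\,2\,}\pi_2Y\xrightarrow{\,0\,}\pi_2Y .
\]
Since $\Ext(Y)$ is even, the three quotients contribute $\pi_0Y/F^{k+1}$, $0$ and $\pi_2Y/F^{k+1}$ to $\pi_0^{[k]}Y^W$. The maps into and out of these groups vanish, which gives the exact sequences. Comparison with $k=\infty$ shows that $\pi_0Y^W\to\pi_0^{[k]}Y^W$ is onto, and its kernel is $F^{k+1}$.

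The only contribution to $\pi_{-1}^{[k]}Y^W$ is the kernel of $2\colon F^1\pi_0Y/F^{k+2}\to F^2\pi_0Y/F^{k+3}$. For $X=S^{-2N}$ this is zero, because $q_0$ acts injectively on $Q$.
\end{proof}

\begin{theorem}\label{thm:detect}
If $j=m+k$ and $1\le k<2^{m-2}$, then $r(n,2^m+s(k))\le k+1$.
\end{theorem}

\begin{proof}
Put $L=2^{m-1}$, so that $2k<L$, $L\ge4$ and $8\mid n$. Choose $N$ and spectra $E^p$ according to the table. We call the first column the complex case, and the other two the Real case.
\[
\begin{array}{c|c|c|c}
k\bmod4&0,1&2&3\\\hline
N&L+k&L+k-1&L+k-1\\
2^m+s(k)&2N-1&2N&2N-1\\
E^p&BP^{\wedge p+1}&(\BPR^{\wedge p+1})^W&(\BPR^{\wedge p+1})^W
\end{array}
\]
Note that $k<N<2L-1$. Inserting units makes $E^\bullet$ a semicosimplicial spectrum under $S^0$. Assume, for a contradiction, that $r(n,2^m+s(k))\ge k+2$.

\emph{Step 1: there is a primitive $u\in\pi_0^{[k]}(E^0\wedge Z_{2N})$ that maps to $1$ on the top cell.}
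If $k\equiv2\pmod4$, this is immediate from \eqref{eq:criterion}. Otherwise \eqref{eq:criterion} gives a lift of $1$ to $\pi_0^{[k]}Z_{2N-1}$. The cofiber sequence $S^{-2N}\to Z_{2N}\to Z_{2N-1}$ is short exact in homology, so the boundary of this lift is a class $o\in\pi_{-1}^{[k]}S^{-2N}$.

For a spectrum $X$, let $\mathrm{Eq}(X)$ be the homotopy equalizer of the two cofaces
\[
\Gamma^{[0,k]}(E^0\wedge X)\rightrightarrows\Gamma^{[0,k]}(E^1\wedge X).
\]
It suffices to show that $o$ maps to zero in $\pi_{-1}\mathrm{Eq}(S^{-2N})$. For then the lift extends to $\pi_0\mathrm{Eq}(Z_{2N})$, and its image is the desired $u$.

We have $\pi_{-1}^{[k]}(E^0\wedge S^{-2N})=0$, by evenness or by Lemma \ref{lem:layers}. So $\pi_{-1}\mathrm{Eq}(S^{-2N})$ consists of the $1$-cochains modulo coboundaries in the complex $\pi_0^{[k]}(E^\bullet\wedge S^{-2N})$. The image of $o$ is a cocycle, since it lifts to the next partial totalization. This complex has a finite filtration whose quotients are the cobar complexes of $Q^f$, for $f\le k$, in degree $2i$. Here $i=N$ in the complex case, and $i\in\{N,N+1\}$ in the Real case. By Lemma \ref{lem:Q}(3), its $H^1$ vanishes provided that $2^{v_2(i)+1}<i-k$. This holds in each case:
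\begin{itemize}
\item if $i=L+k$ is odd, it reads $2<L$;
\item if $i=L+k$ and $4\mid k$, then $2^{v_2(i)+1}\le2k<L$;
\item if $i=L+k-1$ and $k\equiv3\pmod4$, it reads $4<L-1$, and here $L\ge8$.
\end{itemize}

\emph{Step 2: the equation satisfied by $u$.}
In the complex case, $n\lambda=\frac n2(\lambda\otimes\mathbb C)$ has a $BP$-Thom class $\mathcal U$. In the Real case, view $W$ as the unit imaginary quaternions. Multiplication trivializes $4\sigma$ over $W$. So $n\lambda$ is isomorphic over $W$ to the Real bundle $\frac n2(\lambda\otimes\mathbb C)$, and the Real Thom class of the latter gives an $E^0$-Thom class $\mathcal U$. In both cases
\[
\eta_R(\mathcal U)=\chi^{n/2}\eta_L(\mathcal U),\qquad\chi=\eta_R(y)/y=1+b_1y+b_2y^2+\cdots,
\]
where $b_1$ has leading term $t_1$. In the Real case, $y$ and $b_i$ are to be replaced by their Real lifts $\bar y$ and $\bar b_i$.

By the Thom isomorphism and Lemma \ref{lem:layers}, $u$ is the reduction of $(1+g)\mathcal U$ for some $g\in\pi_0(E^0\wedge D\RP^{2N})$. That $u$ is primitive means
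\begin{equation}\label{eq:primitive}
(1+\eta_Rg)\,\chi^{n/2}\equiv1+\eta_Lg\pmod{F^{k+1}}.
\end{equation}

Since $N<2L-1$, we have $y^{2L}=0$. Lemma \ref{lem:layers} shows that $\bar y^{2L}=0$ as well. Hence $(\chi-1)^{2L}=0$, and $(\chi-1)^L\equiv(b_1y)^L\pmod2$. For $0<i<2L$, the valuation of $\binom{n/2}{i}$ is $j-1-v_2(i)$. This is $k$ for $i=L$, and larger otherwise. Therefore
\[
\chi^{n/2}\equiv1+2^k(b_1y)^L\pmod{2^{k+1}}.
\]
Moreover $g\in F^1$, because $\cM$ has nothing of filtration $0$ in degrees $0$ and $2$. So \eqref{eq:primitive} becomes
\begin{equation}\label{eq:dg}
dg\equiv2^k(b_1y)^L\pmod{F^{k+1}}.
\end{equation}
Adding a stable cohomotopy class to $g$ does not change $dg$.

\emph{Step 3: the complex case.}
The right side of \eqref{eq:dg} lies in $F^k$ and has leading term $\kappa^kt_1^Ly^L=q_1^kt_1^Ly^N$. If $g$ has filtration $f<k$, then its leading term is $\kappa^f$ by Lemma \ref{lem:M}(1), and we remove it by subtracting a stable cohomotopy class. So we may assume $g\in F^k$. This contradicts Lemma \ref{lem:M}(2).

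\emph{Step 4: the Real case.}
We first locate $2^k\bar y^L$ in the exact sequence of Lemma \ref{lem:layers} for $Y=\Sigma^{L(1+\sigma)}\BPR\wedge D\RP^{2N}$. It has filtration at least $k$. As $N=L+k-1$, the basis of $\cM$ shows that
\[
F^k\widetilde{BP}{}^{2L}(\RP^{2N})=0,\qquad F^k\widetilde{BP}{}^{2L-2}(\RP^{2N})=\F_2\{v_1^ky^N\}.
\]
So $2^k\bar y^L$ is either zero or the image of $v_1^ky^N\in\pi_2Y$.

To decide, map $\BPR$ to Real $K$-theory. Up to a unit, $2^k\bar y^L$ goes to the pullback to $\RP^{2N}\times W$ of
\[
2^k(1-\lambda)^L=2^N(1-\lambda)\in\widetilde{KO}(\RP^{2N}).
\]
Here $N\equiv1,2\pmod4$, so $1-\lambda$ has order $2^{N+1}$ \cite[Theorem 7.4]{AdamsVF}. The map $KO(X)=KR(X)\to KR(X\times S(3\sigma))$ is injective for $X$ with trivial action \cite[Section 3]{AtiyahKR}. Thus $2^k\bar y^L\ne0$. Multiplying by $\bar b_1^L$, we see that the right side of \eqref{eq:dg} is the image of
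\[
v_1^kb_1^Ly^N\in\pi_2(BP\wedge BP\wedge D\RP^{2N}).
\]

In particular, the image of $g$ in $\widetilde{BP}{}^0(\RP^{2N})$ is primitive modulo $F^{k+1}$. By Lemma \ref{lem:M}(1), we can make this image zero modulo $F^{k+1}$ by subtracting stable cohomotopy classes from $g$. By Lemma \ref{lem:layers}, $g$ then comes from a class $g'\in\widetilde{BP}{}^{-2}(\RP^{2N})/F^{k+1}$ with $dg'\equiv v_1^kb_1^Ly^N$. Lemma \ref{lem:M}(1) gives $g'\in F^k$, and this contradicts Lemma \ref{lem:M}(2).
\end{proof}

\section{The remaining range and the main theorems}\label{sec:rest}

In this section, we prove an upper bound with no restriction on $k$, and then assemble the results. The argument is a filtered form of Adams' use of $K$-theory in \cite{AdamsVF}.

\begin{prop}\label{prop:K}
If $j=m+k$ with $m\ge2$ and $k\ge1$, then $r(n,2^{m+1}+2k-2)\le k+1$.
\end{prop}

\begin{proof}
Put $L=2^{m-1}$ and $N=2L+k-1$, and suppose that $r(n,2N)\ge k+2$. As before, \eqref{eq:primitive} then holds for some $g\in\widetilde{BP}{}^0(\RP^{2N})$.

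Consider the formal group law over $\Z_2$ with logarithm $\sum_i y^{2^i}/2^i$. It is isomorphic to the multiplicative one, so it has a nonzero $2$-torsion point $y_0\in2\Z_2$. Each $\alpha\in\Z_2^\times$ gives a strict isomorphism $\alpha^{-1}[\alpha](y)$ out of this law. Let $C$ be the ring of continuous $\Z_2$-valued functions of $\alpha$. These isomorphisms define a ring map $\phi\colon BP_*BP\to C$. Setting $y=y_0$ extends it to
\[
\phi\colon(BP\wedge BP)^*(\RP^{2N})\to C/2^{N+1}.
\]
For $z\in BP_{2i}$ we have $\phi(\eta_Rz)=\alpha^i\phi(z)$. Also $\phi(\eta_Ry)=\alpha^{-1}y_0$ and $\phi(\chi)=\alpha^{-1}$. So $\eta_Rg$ and $\eta_Lg$ map to the same even constant.

Put $\tilde t_i=2^{2^i-1}\phi(t_i)$, with $\tilde t_0=1$. The formula for $\eta_R$ on the coefficients of the logarithm gives
\[
2^{2^i-1-i}\alpha^{2^i-1}=\sum_{l=0}^i2^{2^l-1-l}\,\tilde t_{i-l}^{\,2^l},
\]
so $\tilde t_i\in\Z[\alpha]$ by induction. In a monomial of degree $0$ in the $v_i$, the $t_i$ and $y$, each $t_i$ is balanced by $y^{2^i-1}$, and each $v_i$ with $i\ge1$ by at least one $y$. Hence $\phi$ sends $F^{k+1}$ into $2^{k+1}\Z_2[\alpha]$ in degree $0$. Now \eqref{eq:primitive} implies
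\begin{equation}\label{eq:mahler}
\alpha^{n/2}-1\in2^{k+1}\Z_2[\alpha]+2^{k+2L}C .
\end{equation}

Apply the finite difference $\Delta(h)=\sum_{l=0}^L(-1)^{L-l}\binom Ll h(1+2l)$. We have
\[
\Delta\bigl((\alpha-1)^i\bigr)=2^iL!\,S(i,L),
\]
where the Stirling number $S(i,L)$ is $0$ for $i<L$ and $1$ for $i=L$. Since $v_2(L!)=L-1$, the right side of \eqref{eq:mahler} is sent into $2^{k+2L}\Z_2$. The left side is sent to
\[
\sum_{i\ge L}\binom{n/2}{i}2^iL!\,S(i,L).
\]
The term $i=L$ has valuation $k+2L-1$. The term indexed by $i>L$ has valuation at least $(j-1)+(i-v_2(i))+(L-1)$. This is larger, because $i-v_2(i)>L-v_2(L)$ when $i>L$ and $L\ge2$ is a power of $2$. This is a contradiction.
\end{proof}

Theorem \ref{thm:bounds} now follows from Theorems \ref{thm:lower} and \ref{thm:detect}, Proposition \ref{prop:K}, and monotonicity in $s$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $s=2^m+s(k)$. If $k\ge2^{m-2}$, then $r(n,s)\ge k+2$ by Theorem \ref{thm:lower}.

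Suppose that $k<2^{m-2}$. Then $s\le2^{m+1}-k-1$, so Proposition \ref{prop:formula} gives $d_{k+1}(U)=h_0^kh_mx^{2^m}U$. This is nonzero in $E_{k+1}$ by Theorem \ref{thm:detect}.

Lemma \ref{lem:vanish}(1), applied to $\Sigma^{2^m}D\RP_{2^m-1}^{s-1}$, shows that $h_0^kx^{2^m}$ vanishes in $\Ext(D\RP_{2^m-1}^{s-1})$. So in $\Ext(D\RP_{2^m-1}^s)$ it equals $zx^s$ for some $z\in\Ext^{s(k),k}(S^0)$. The differential is nonzero, so $z=M(h_0^k)$ by \eqref{eq:edge}.

By Proposition \ref{prop:compare}, the equivariant target is the transfer $\frac{\theta}{\tau^b}M(h_0^k)h_m$. The class $M(h_0^k)h_m$ has motivic weight $s(k)-c(k)+2^{m-1}$, and $\theta/\tau^b$ has weight $b+2$. Their sum must be $n+s+1$, which gives $b=n+2^{m-1}+c(k)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The interval $\psi(n)\le s<2^j$ is nonempty only if $j\ge4$.

(1) The condition $k<2^{j-k-2}$ holds on an interval $1\le k\le k_0$. It fails for $k_0+1$, so $2^{j-k_0}\le8(k_0+1)\le8j$. Hence $2^{j-k_0}+s(k_0)<10j\le s$. The least $k$ with $2^{j-k}+s(k)\le s$ therefore satisfies $k\le k_0$. Theorem \ref{thm:bounds}(2) gives $r(n,s)\le k+1$. The reverse inequality is Theorem \ref{thm:bounds}(1) for $k-1$, or follows from $s<2^j$ if $k=1$.

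(2) Let $k\ge1$ be least with $2^{j-k}+2k\le s$, and put $m=j-k$. Since $\psi(n)\ge2j$, such a $k$ exists and $m\ge2$. We must show that $k\le r(n,s)\le k+2$.

If $m\ge3$, then Theorem \ref{thm:bounds}(3) for $k+1$ gives $r(n,s)\le k+2$. If $m=2$, then $r(n,s)\le r(n,\psi(n))\le j-1=k+1$. Here we use \eqref{eq:known} for $j\ge5$, and Theorem \ref{thmB} for $j=4$.

The bound $r(n,s)\ge k$ is clear for $k\le2$. For $k\ge3$, minimality of $k$ and the inequality $s(k-2)\ge2k-7$ give
\[
s<2^{m+1}+2k-2\le2^{m+2}+s(k-2).
\]
So Theorem \ref{thm:bounds}(1) for $k-2$ gives $r(n,s)\ge k$.
\end{proof}

\end{document}
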